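# Zero modes, mass extrema and radial mode counts of excited boson stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a turning-point theorem for the radial pulsations of relativistic boson stars with any number $n$ of nodes and any smooth self-interaction. Along a branch of regular equilibria issuing from the dilute limit, a charge-conserving zero mode exists at every critical point of the ADM mass and nowhere else. The numbers of purely growing, overstable and negative-energy modes obey $k_r+2k_c+2k_-=2n+j$, where the integer $j$ is read off from the frequency–charge curve, and at least $|j|$ modes are purely growing. In particular, every star between the first two mass extrema is unstable. Regularity means that no static perturbation leaves both the frequency and the charge unchanged. We prove it near the dilute limit for every potential, and for all stars when the potential is generic. These results explain and extend a coincidence recently observed numerically for $n\le7$.

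## I. INTRODUCTION

Boson stars are among the few horizonless compact objects that follow from a simple field theory, and so they are a standard foil for black holes in strong-field tests [1,2]. Their relevance depends on their stability. For nodeless stars, numerical pulsation studies place the onset of radial instability at the first mass maximum [3–5]. With several extrema the picture is more involved, since an extremum need not be a zero of the fundamental mode [6,7]. For relativistic fluid stars, an exact rule counts the growing modes from the equilibrium curve [8].

Excited stars, whose scalar profiles have $n\ge1$ nodes [9], are harder to treat. Their radial stability was first examined in Refs. [4,10]. In the Newtonian limit, computations find $n$ quadruples of complex frequencies [11,12], while a strong quartic repulsion can suppress the instability in spherical evolutions [13]. As Ref. [12] points out in the Newtonian case, the pulsation problem is symmetric only in an indefinite inner product. The usual variational argument linking stability to mass extrema therefore does not apply. Nevertheless, Hao, Guo, Tan and Wang [14] found numerically, for $n\le7$ and several quartic couplings, that the lowest real eigenvalue first vanishes at the first critical point of the mass. Is this a general law, and what does it imply for the rest of the spectrum?

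Here we answer both questions analytically, for every $n$ and for critical points of any order along the branch. That a critical point supplies a static charge-conserving perturbation is well known (see, e.g., Appendix C of Ref. [7]). What we add is the converse, the existence of growing modes despite the indefinite inner product, and an exact count. We use the classical turning-point rule for constrained Hessians [15], the index comparison of Grillakis and Jones [16], and the index theorem of Lin and Zeng [17].

Section II describes the equilibria, and Sec. III puts their pulsations in Hamiltonian form. Section IV states and proves the results, and Sec. V discusses their scope.

## II. EQUILIBRIUM CONFIGURATIONS

We use the dimensionless variables of Ref. [14], in which the boson mass is one and $4\pi G=1$. The potential $V(s)$, with $s=|\phi|^2$, is any $C^4$ function with $V(0)=0$ and $V'(0)=1$. This includes $V=s+\eta s^2$ for all $\eta$. We write $W=V'$ and $W_s=V''$.

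### A. Einstein–Klein–Gordon system

Take
$$ds^2=-\sigma^2N\,dt^2+N^{-1}dr^2+r^2d\Omega^2,\qquad N=1-2m/r,$$
and put $B=\sigma N$, $\Pi=\dot\phi/B$ and $K=|\Pi|^2+|\phi'|^2$. The field equations are
$$m'=r^2(NK+V),\qquad \sigma'=2r\sigma K,\tag{1}$$
$$\dot\phi=B\Pi,\qquad \dot\Pi=-T\phi,\qquad T=-r^{-2}\partial_r r^2B\,\partial_r+\sigma W .\tag{2}$$
With $m(0)=0$ and $\sigma(\infty)=1$, Eqs. (1) give
$$\ln\sigma=-2\int_r^\infty Kr\,dr,\qquad \sigma m=\int_0^r\sigma(K+V)r^2dr,\qquad (rB)'=\sigma(1-2r^2V).\tag{3}$$
The metric is thus a functional of $(\phi,\Pi)$, and the ADM mass is $M=m(\infty)$.

### B. Fixed-node branches

Let $L^2$, $H^1$ and $H^2$ be the usual spaces of radial functions, with pairing $\langle w_1,w_2\rangle=\int w_1w_2\,r^2dr$. A *star* is a solution $\phi=\phi_0e^{-i\omega t}$, $\Pi=-i\Pi_0e^{-i\omega t}$ with real nonzero $(\phi_0,\Pi_0)\in H^2\times H^1$, $0<\omega<1$ and $\inf N>0$. It satisfies
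$$\mathcal F\equiv(T\phi_0-\omega\Pi_0,\;B\Pi_0-\omega\phi_0)=0,\tag{4}$$
and its charge is $Q=2\langle\Pi_0,\phi_0\rangle$.

We repeatedly use the Hardy and Sobolev bounds
$$\|w/r\|+\sup r|w|\le c\|w\|_{H^1},\qquad \|w'/r\|+\sup|w|\le c\|w\|_{H^2}.\tag{5}$$
Together with Eq. (3), they show that $\sigma$, $B$, $B'$ and $rB'$ are bounded, and that $\mathcal F$ is a $C^2$ map into $L^2\times H^1$.

The profile spans the kernel of
$$L_0=T-\omega^2/B,$$
whose essential spectrum starts at $1-\omega^2>0$. By Sturm's theorem, $L_0$ has exactly $n$ negative eigenvalues when $\phi_0$ has $n$ nodes. Since the kernel is always one-dimensional, $n$ is constant on continuous families of stars.

We call a star *regular* if the linearization of Eq. (4), with $\omega$ allowed to vary, has a one-dimensional solution space. Section III B shows that regular stars form smooth curves, which we call *branches*. Folds of $\omega$ and extrema of $M$ are allowed on a branch. A subscript $p$ denotes the derivative with respect to a regular parameter along it.

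## III. RADIAL PERTURBATIONS

### A. Variables and pulsation equations

As in Ref. [14], we use additive variables, which remain regular at the nodes:
$$\phi=(\phi_0+f+ia)e^{-i\omega t},\qquad \Pi=(b-i\Pi_0-ih)e^{-i\omega t}.$$
Group them as
$$X=(f,h)\in\mathcal X=H^1\times L^2,\qquad Y=(b,a)\in\mathcal Y=L^2\times H^1 .$$
Only $X$ perturbs the metric. With $\delta K=2(\Pi_0h+\phi_0'f')$ and $z=\sigma\,\delta m$, Eqs. (1) give
$$z=\int_0^r\sigma(N\delta K+2W\phi_0f)r^2dr,\qquad \frac{\delta\sigma}{\sigma}=-2\int_r^\infty\delta K\,r\,dr,\qquad \delta B=N\delta\sigma-\frac{2z}{r}.\tag{6}$$
Equations (2) linearize to
$$\dot X=\mathcal L_-Y,\qquad \dot Y=-\mathcal L_+X,\tag{7}$$
where
$$\begin{aligned}
\mathcal L_-Y&=(Bb-\omega a,\;Ta-\omega b),\\
\mathcal L_+X&=(Tf+2\sigma\phi_0^2W_sf-\omega h,\;Bh-\omega f)+\mathcal KX,\\
\mathcal KX&=\big(-r^{-2}(r^2\delta B\,\phi_0')'+W\phi_0\,\delta\sigma,\;\Pi_0\,\delta B\big).
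\end{aligned}\tag{8}$$

The perturbation of the enclosed charge is $\delta q=2\int_0^r(\Pi_0f+\phi_0h)r^2dr$. Inserting Eq. (4) into Eq. (6) gives
$$z=\omega\,\delta q+2r^2B\phi_0'f,\qquad\text{hence}\qquad \delta M=\omega\,\delta Q .\tag{9}$$
Set $Y_0=(\Pi_0,\phi_0)$, so that $\delta Q=2\langle X,Y_0\rangle$. The charge-conserving perturbations form the hyperplane
$$\mathcal X_0=\{X\in\mathcal X:\langle X,Y_0\rangle=0\}.$$

### B. Stiffness and inertia

The *index* of a quadratic form is the largest dimension of a subspace on which it is negative definite. We call $A(X)=\langle\mathcal L_+X,X\rangle$ the stiffness.

**Lemma 1.** *The operator $\mathcal L_+:\mathcal X\to\mathcal X^*$ is symmetric, is the sum of a coercive and a compact operator, and depends norm-continuously on the star. Its form is*
$$A(X)=\langle L_0f,f\rangle+\int\Big[B\Big(h-\frac{\omega f}{B}\Big)^2+2\sigma\phi_0^2W_sf^2\Big]r^2dr-2\int z\,\delta K\,r\,dr.\tag{10}$$
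*If $X\in\mathcal X$ and $\mathcal L_+X\in L^2\times H^1$, then $X\in H^2\times H^1$.*

*Proof.* Using Eq. (6) and integrating by parts,
$$\langle\mathcal KX_1,X_2\rangle=\frac12\int\Big(\frac{\delta\sigma_1}{\sigma}z_2'-2rz_1\delta K_2\Big)dr=-\int(z_1\delta K_2+z_2\delta K_1)\,r\,dr .$$
This gives the symmetry and Eq. (10). The local part of $A$ is coercive up to a compact term, because the coefficient of $f^2$ outside the square tends to $1-\omega^2>0$.

By Eq. (5), $\delta\sigma$ is uniformly bounded by a multiple of $\|X\|$. So is
$$(r\delta B)'=(1-2r^2V)\delta\sigma-4\sigma r^2W\phi_0f,$$
and hence so are $\delta B$ and $r\delta B'$. Since
$$r^{-2}(r^2\delta B\phi_0')'=\delta B\,\Delta\phi_0+(r\delta B')\,\phi_0'/r,$$
the operator $\mathcal K$ maps $\mathcal X$ boundedly into $L^2\times H^1$.

If $X$ tends weakly to zero, then $\delta\sigma$, $\delta B$ and $r\delta B'$ tend to zero pointwise. Dominated convergence gives $\mathcal KX\to0$ in $L^2\times L^2$, so $\mathcal K$ is compact. The same bounds give continuity in the star.

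Finally, if $\mathcal L_+X\in L^2\times H^1$, the second component gives $h\in H^1$ and the first gives $Tf\in L^2$. As $B$ is Lipschitz, $f\in H^2$. ∎

The derivative of $\mathcal F$ is $(X,\delta\omega)\mapsto\mathcal L_+X-\delta\omega\,Y_0$. By Lemma 1 it has Fredholm index one, and the annihilator of its range is $\ker\mathcal L_+\cap\mathcal X_0$. A star is therefore regular exactly when it has no nonzero static perturbation with $\delta\omega=\delta Q=0$. Near such a star, the implicit function theorem shows that the equilibria form a curve.

For the other operator,
$$\langle\mathcal L_-Y,Y\rangle=\int B(b-\omega a/B)^2r^2dr+\langle L_0a,a\rangle .\tag{11}$$
Thus $\mathcal L_-$ has index $n$, and its kernel is spanned by $Y_0$.

The operator $\mathcal L_-+Y_0\langle Y_0,\cdot\rangle$ consequently has a bounded inverse $\mathcal R:\mathcal Y^*\to\mathcal Y$, and $\mathcal L_-\mathcal RX=X$ whenever $\langle X,Y_0\rangle=0$. We define the inertia by $C(X)=\langle\mathcal RX,X\rangle$. On the hyperplane $\langle X,Y_0\rangle=0$ of $\mathcal Y^*$, it is nondegenerate with index $n$.

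### C. Eigenvalue problem

For time dependence $e^{-i\chi t}$, put $a=-\dot g$ and $Z=((f-\omega g)/B,\,-g)$. Equations (7) become
$$X=\mathcal L_-Z,\qquad \mathcal L_+X=\chi^2Z+\beta Y_0 .\tag{12}$$
These are the pulsation equations of Ref. [14]. The constant $\beta=-\omega\,\delta\nu(\infty)/2$, where $e^\nu=\sigma^2N$, appears because the lapse perturbation is not normalized at infinity there. For $\chi\neq0$ it can be absorbed by adding a multiple of $\phi_0$ to $g$.

A *mode* is a solution with $0\ne X\in\mathcal X$ and $Z\in\mathcal Y$. This is the finite-energy form of the decay conditions of Ref. [14]. The first equation in (12) says that $L_0g=-(h+\omega f/B)$, and so
$$\delta q=2r^2B(\phi_0g'-\phi_0'g),\qquad C(X)=\int\frac{f^2}{B}\,r^2dr+\langle L_0g,g\rangle .\tag{13}$$
The modes are exactly the nonzero null vectors of $A-\chi^2C$ on $\mathcal X_0$.

We use three counts, each taken with algebraic multiplicity:

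- $k_r$ counts the *purely growing* modes, $\chi^2<0$.
- $k_c$ counts the *overstable* modes, that is, the conjugate pairs of nonreal $\chi^2$.
- $k_-$ counts the nonpositive directions of the conserved energy $A(X)+\langle\mathcal L_-Y,Y\rangle$ on the generalized eigenspaces with real $\chi>0$. For simple isolated eigenvalues, this is the number of *negative-energy* oscillations.

Let $n_A$ be the index of $A$ on $\mathcal X_0$.

**Lemma 2.** *A star without a zero mode has at least $|n_A-n|$ independent purely growing modes, and*
$$k_r+2k_c+2k_-=n_A+n .$$

*Proof.* Consider $A+\kappa^2C$ on $\mathcal X_0$ for $\kappa\ge0$. Each of these forms is coercive plus compact, because $C$ is nonnegative up to finite rank. The index can therefore change only where there is a kernel, and by at most the dimension of that kernel. At $\kappa=0$ it equals $n_A$.

By density, $C$ is negative definite on some $n$-dimensional subspace of $\mathcal X_0$. For large $\kappa$, so is $A+\kappa^2C$. On the $C$-orthogonal complement of this subspace, $C\ge c\|X\|^2_{\mathcal Y^*}$. Lemma 1 also gives
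$$A\ge c\|X\|_{\mathcal X}^2-c'\|X\|^2_{\mathcal Y^*},$$
since a bounded sequence in $\mathcal X$ that tends to zero in $\mathcal Y^*$ is weakly null. Hence $A+\kappa^2C$ is positive on the complement for large $\kappa$, and its index is $n$. This proves the first claim.

For the second claim we use the theorem of Lin and Zeng [17]. Let $L$ be a bounded symmetric form on a Hilbert space, with finite index and finite-dimensional kernel, and coercive on a complement of its kernel and negative subspace. Let $J$ be anti-self-dual. Then the spectrum of $JL$ satisfies
$$k_r+2k_c+2k_-+k_0=\operatorname{ind}L,$$
where $k_0$ counts the nonpositive directions of $L$ on the generalized kernel of $JL$ modulo $\ker L$. Equation (7) has this form, with $L=\mathcal L_+\oplus\mathcal L_-$ and $J(\xi_1,\xi_2)=(\xi_2,-\xi_1)$ on the domain $\mathcal Y\times\mathcal X$.

Since $A$ is nondegenerate on $\mathcal X_0$, the $A$-orthogonal complement of $\mathcal X_0$ is spanned by one vector $X_*$. It satisfies $\mathcal L_+X_*=\beta Y_0$, and we normalize it by $\langle X_*,Y_0\rangle=1$, so that $A(X_*)=\beta$. As $X_*$ is not in the range of $\mathcal L_-$, the generalized kernel is spanned by $(X_*,0)$ and $(0,Y_0)$.

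If $\beta<0$, then $k_0=1$ and $\operatorname{ind}\mathcal L_+=n_A+1$. If $\beta\ge0$, then $k_0=0$ and $\operatorname{ind}\mathcal L_+=n_A$. In both cases $\operatorname{ind}L-k_0=n_A+n$. ∎

### D. Zero modes along a branch

Let $X_p=(\partial_p\phi_0,\partial_p\Pi_0)$. Differentiating Eq. (4) and using Eq. (9) gives
$$\mathcal L_+X_p=\omega_pY_0,\qquad Q_p=2\langle X_p,Y_0\rangle,\qquad M_p=\omega Q_p .\tag{14}$$
By regularity, $\omega_p$ and $Q_p$ never vanish together. We may therefore define a continuous angle $\vartheta$ and the *turning number* $j$ by
$$(\omega_p,Q_p)=-\varrho\,(\cos\vartheta,\sin\vartheta),\quad\varrho>0,\qquad j=\lceil\vartheta/\pi\rceil .\tag{15}$$
The turning number increases by one at a mass maximum where $\omega$ is decreasing, or at a mass minimum where $\omega$ is increasing. It decreases by one at the other two kinds of extremum. Wherever $M_p\neq0$, the sign of $M_p$ is $(-1)^j$.

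**Lemma 3.** *A star on a branch has a zero mode if and only if $M_p=0$, and the mode is then a multiple of $X_p$. Moreover, $n_A-j$ is constant along the branch.*

*Proof.* A zero mode is a nonzero $X\in\mathcal X_0$ with $\mathcal L_+X=\beta Y_0$. By Lemma 1 and regularity, it is a multiple of $X_p$. This vector lies in $\mathcal X_0$ exactly when $Q_p=0$.

Where $Q_p\ne0$, both $n_A$ and $j$ are therefore locally constant. Near a point with $Q_p=0$ we have $\omega_p\neq0$, so $\mathcal L_+$ is invertible and has a constant index $n_+$. By Eq. (14), $\mathcal X_0$ is the $A$-orthogonal complement of $X_p$, and $A(X_p)=\omega_pQ_p/2$. Hence
$$n_A=\begin{cases}n_+,&\omega_pQ_p>0,\\ n_+-1,&\omega_pQ_p\le0.\end{cases}$$
Here $\vartheta$ is close to some multiple $\ell\pi$, and $\omega_pQ_p>0$ exactly when $\vartheta>\ell\pi$. Thus $j=\ell+1$ in the first case and $j=\ell$ in the second. ∎

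## IV. RESULTS

### A. Turning-point theorem

**Theorem 1.** *For every potential of Sec. II and every $n\ge0$, there is a branch of $n$-node stars with a dilute end, where $\omega\to1$ and $Q\to0$. Continue this branch for as long as its stars are regular. Orient it away from the dilute end, and take $j=0$ there. Then the following hold.*

*(a) A zero mode exists if and only if $M_p=0$. It is unique up to scale and has $f=\partial_p\phi_0$.*

*(b) Wherever $M_p\neq0$, there are at least $|j|$ independent purely growing modes, and*
$$k_r+2k_c+2k_-=2n+j .\tag{16}$$
*In particular, every star with $M_p<0$ has a purely growing mode.*

*(c) Suppose that $\mathcal I=C(X_p)$ is nonzero at a critical point. Then nearby stars have exactly one eigenvalue near zero. It is real and satisfies*
$$\chi^2=-\frac{\omega_pM_p}{2\omega\,\mathcal I}\,[1+o(1)] .\tag{17}$$

*(d) Near the dilute end, $k_r=0$ and $k_c+k_-=n$.*

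The critical points of $M$, $Q$ and $E_b=M-Q$ coincide by Eq. (14). The next theorem shows that the continuation typically never meets a nonregular star. Let $\mathcal V$ be the closure of $C_c^\infty(0,\infty)$ in the uniform $C^4$ norm.

**Theorem 2.** *Fix a potential $V$ as in Sec. II. For a residual, and hence dense, set of $\widehat V\in\mathcal V$, every star of the potential $V+\widehat V$ is regular.*

Lemmas 2 and 3 reduce Theorem 1(b) to finding $n_A$ at the dilute end, which we do next.

### B. The Newtonian limit

The limiting equation is the Schrödinger–Newton equation. For $v=xu(x)$ it reads
$$v''=\mathcal Uv,\qquad \mathcal U'=\frac4{x^2}\int_0^xv^2dx,\qquad v(0)=0,\qquad\mathcal U(\infty)=1 .\tag{18}$$
For each $n$ it has a decaying solution with exactly $n$ positive zeros $x_1<\dots<x_n$ [18]. Fix such a solution and put $x_{n+1}=\infty$. The linearization of Eq. (18) has the quadratic form
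$$A_0(y)=\int_0^\infty\Big(y'^2+\mathcal Uy^2-\frac{8q^2}{x^2}\Big)dx,\qquad q=\int_0^xvy\,dx,\qquad y\in H^1_0(0,\infty).$$
This form is coercive plus compact. We need the following auxiliary fact, whose nondegeneracy statement is well known for $n=0$ [19].

**Lemma 4.** *The form $A_0$ is negative definite on the span of the first $n+1$ eigenfunctions of $-\partial_x^2+\mathcal U$. It is coercive on*
$$S_0=\{y:\ q(x_i)=0,\ i=1,\dots,n+1\}.$$
*In particular, it is nondegenerate.*

*Proof.* By Sturm's theorem, $v$ is the $(n+1)$th eigenfunction, with eigenvalue zero. On the stated span, therefore, $A_0\le-8\int q^2x^{-2}dx<0$ for $y\neq0$.

Now let $y\in S_0$ be smooth and compactly supported in $(0,\infty)$. Such functions are dense in $S_0$. Both $q$ and $q'$ vanish at the simple zeros of $v$, so $\xi=q/v^2$ is also smooth and compactly supported. Up to a constant factor, $\xi$ is the Lagrangian displacement of the Madelung fluid. We have $y=2v'\xi+v\xi'$ and
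$$-y''+\mathcal Uy=-v\xi'''-4v'\xi''-4\mathcal Uv\xi'-2\mathcal U'v\xi .$$

Put $e=v'^2-\mathcal Uv^2$. Since $e'=-\mathcal U'v^2$ and $e(\infty)=0$, we have $e>0$. Multiplying the last display by $y$ and integrating by parts gives
$$\int(y'^2+\mathcal Uy^2)\,dx=\int\big(v^2\xi''^2+6e\xi'^2+2\mathcal U''v^2\xi^2\big)dx .$$
By Eq. (18), $2\mathcal U''v^2-8v^4/x^2=4e'/x$. One more integration by parts yields
$$A_0(y)=\int\Big[v^2\xi''^2+2e\,\xi'^2+4e\Big(\xi'-\frac\xi x\Big)^2\Big]dx .\tag{19}$$

For general $y\in S_0$, approximation and Fatou's lemma show that the last two terms still bound $A_0(y)$ from below. They vanish only if $\xi=0$, that is, only if $y=0$. A positive definite form that is coercive plus compact is coercive.

The two subspaces have dimension and codimension $n+1$, so they are complementary. If $y_++y_-$ is a null vector decomposed accordingly, pairing it with $y_+-y_-$ gives $A_0(y_+)=A_0(y_-)$. Hence $y_\pm=0$. ∎

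### C. Dilute relativistic stars

**Lemma 5.** *For small $\varepsilon>0$ there is a family of regular $n$-node stars with $\omega^2=1-\varepsilon^2$, $Q\to0$ and $dQ/d\varepsilon>0$. These stars have $n_A=n$ and no mode with $\chi^2\le0$.*

*Proof.* **Existence.** We continue from the Newtonian limit, as was done for Dirac stars in Ref. [20]. Set $x=\varepsilon r$, $\phi_0=\varepsilon^2u(x)$ and $\Pi_0=\varepsilon^2w(x)$. Equation (3) becomes
$$\ln\sigma=-2\varepsilon^2\int_x^\infty(w^2+\varepsilon^2u'^2)\,x\,dx,$$
$$1-N=\frac{2\varepsilon^2}{x\sigma}\int_0^x\sigma\big[w^2+\varepsilon^2u'^2+\varepsilon^{-4}V(\varepsilon^4u^2)\big]x^2dx .$$
Equation (4) is equivalent to
$$-x^{-2}(x^2Bu')'+\mathcal U_\varepsilon u=0,\qquad Bw-\omega u=0,\qquad \mathcal U_\varepsilon=\frac{\sigma W-\omega^2/B}{\varepsilon^2}.\tag{20}$$

By Eq. (5), the left sides extend through $\varepsilon=0$ to a $C^1$ map of $(u,w,\varepsilon)$ from $H^2\times H^1\times\mathbb R$ into $L^2\times H^1$. At $\varepsilon=0$ we have $B=1$ and $w=u$, and Eq. (20) reduces to Eq. (18). After eliminating $\delta w$, the linearization there is $-\Delta+1$ plus a compact operator, and its form is $A_0$. It is invertible by Lemma 4.

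The implicit function theorem now gives the family. Its charge $Q=2\varepsilon\langle u,w\rangle$ has positive derivative for small $\varepsilon$. The $n$ simple zeros of $v$ persist as nodes $r_i$, with $\varepsilon r_i\to x_i$. There are no other nodes, because the $(n+2)$th eigenvalue of $\varepsilon^{-2}L_0$ stays positive.

**Limit of the stiffness.** Write $f=\tilde f(x)$, $h=\omega f/B+\varepsilon\tilde h(x)$ and $y=x\tilde f$. From Eqs. (5) and (6), uniformly for $(\tilde f,\tilde h)$ in the unit ball of $H^1\times L^2$,
$$\int|\varepsilon^{-2}\delta K-2u\tilde f|\,x^2dx\to0,\qquad \sup_x\frac{|\varepsilon z-4q|}{x}\to0 .$$
The last term of Eq. (10), multiplied by $\varepsilon$, therefore tends to
$$-16\int\frac{qq'}{x}\,dx=-8\int\frac{q^2}{x^2}\,dx .$$
Also, $B\to1$ and $\mathcal U_\varepsilon\to\mathcal U$ uniformly. With $r_{n+1}=\infty$, we obtain convergence in norm:
$$\varepsilon A\to A_0(y)+\|\tilde h\|^2,\qquad \varepsilon\,\delta q(r_i)\to4q(x_i),\quad i=1,\dots,n+1 .\tag{21}$$

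**A positive subspace.** Let $S\subset\mathcal X_0$ consist of the perturbations that move no charge across any node: $\delta q(r_i)=0$ for $i\le n$. It has codimension $n$ in $\mathcal X_0$. The limiting constraints in Eq. (21) are independent, so Lemma 4 shows that $A$ is positive definite on $S$ for small $\varepsilon$.

By Eq. (13), $g$ vanishes at every node when $X\in S$. On each nodal interval, $\phi_0$ is the Dirichlet ground state of $L_0$, with eigenvalue zero. Thus $\langle L_0g,g\rangle\ge0$, and $C\ge0$ on $S$.

**A negative subspace.** Let $f_1,\dots,f_n$ solve $L_0f_i=-\gamma_if_i/B$ with $\gamma_i>0$, and take them orthonormal with weight $r^2/B$. Let $E$ consist of the vectors $(f,\omega f/B)$ with $f=\sum c_if_i$. Orthogonality to $\phi_0$ gives $E\subset\mathcal X_0$.

After rescaling, the $f_i$ converge to the first $n$ eigenfunctions of the limiting operator, and $\gamma_i=O(\varepsilon^2)$. By Eq. (21) and Lemma 4, $A$ is negative definite on $E$. On $E$ we also have $g=2\omega\sum c_if_i/\gamma_i$, so
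$$C=\sum_i c_i^2\Big(1-\frac{4\omega^2}{\gamma_i}\Big)<0 .$$

**Conclusion.** For every $\kappa\ge0$, the form $A+\kappa^2C$ is positive definite on $S$ and negative definite on $E$. As in Lemma 4, it is nondegenerate on $\mathcal X_0$ with index $n$. So $n_A=n$, and no mode has $\chi^2\le0$.

A nonregular star has a zero mode, so these stars are regular. Lemma 3 gives $Q_p\neq0$, so $Q$, and hence $\varepsilon$, is a regular parameter. ∎

### D. Proof of Theorem 1

On the family of Lemma 5 we have $\omega_p<0$ and $Q_p>0$. We may take $-\pi/2<\vartheta<0$ there, which gives $j=0$ and $n_A=n$. Lemma 3 then proves (a) and gives
$$n_A=n+j$$
on the whole branch. Lemma 2 proves (b), and $M_p<0$ forces $j$ to be odd. Part (d) follows from (b) and Lemma 5.

For (c), recall that $\mathcal L_+$ is invertible near a critical point. The small eigenvalues are therefore the zeros of
$$D(\chi^2,p)=\langle(\mathcal L_+-\chi^2\mathcal R)^{-1}Y_0,Y_0\rangle .$$
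Since $\mathcal L_+^{-1}Y_0=X_p/\omega_p$,
$$\omega_p^2D=\tfrac12\omega_pQ_p+\chi^2\langle\mathcal RX_p,X_p\rangle+O(\chi^4).$$
The function $D$ is analytic in $\chi^2$, continuous in $p$, and real for real $\chi^2$. If $\mathcal I\ne0$, Rouché's theorem gives a single small zero. That zero is real and obeys Eq. (17). ∎

### E. Proof of Theorem 2

The map $\mathcal F$ is $C^2$ in $(\phi_0,\Pi_0,\omega,\widehat V)$ and has Fredholm index one in the first three variables. All the spaces are separable. By the Sard–Smale theorem [21], it suffices to show that the full derivative is onto at every star.

Suppose that $X\ne0$ annihilates its range. Then $\mathcal L_+X=0$ and $\delta Q=0$. A variation $\widehat V$ of the potential leaves $\sigma$ fixed and changes $B$ by $-(2/r)\int_0^r\sigma\widehat Vr^2dr$. Pairing the resulting change of $\mathcal F$ with $X$ gives
$$\int\big[2\sigma\phi_0f\,\widehat V'(\phi_0^2)+\delta\sigma\,\widehat V(\phi_0^2)\big]r^2dr=0\qquad\text{for all }\widehat V\in\mathcal V.\tag{22}$$
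We show that the tail of the star makes this impossible.

**The ratio $f/\phi_0$ has a nonzero limit.** For large $r$, the profile has no zeros and $\phi_0'/\phi_0\to-k$, where $k=\sqrt{1-\omega^2}$. Let $\|X\|_r$ be the norm of $X$ on $(r,\infty)$, and write $\lesssim$ for inequality up to a constant at large $r$.

By Eq. (9), $z(\infty)=0$. Integrating Eq. (6) from infinity and applying the Cauchy–Schwarz inequality gives
$$|\delta\sigma|+|\delta B|\lesssim|\phi_0|\,\|X\|_r .$$
The equation $\mathcal L_+X=0$ says that $Bh=\omega f-\Pi_0\delta B$ and
$$L_0f=r^{-2}(r^2\delta B\phi_0')'-W\phi_0\,\delta\sigma-\omega\Pi_0\,\delta B/B-2\sigma\phi_0^2W_sf .$$
Put $f=\tau\phi_0$, so that $r^2\phi_0L_0f=-(r^2B\phi_0^2\tau')'$. Integrating from $r$ to infinity, with one integration by parts in the first term, yields
$$|\tau'|\lesssim|\phi_0|\,\|X\|_r .$$
Hence $\tau$ has a limit $\tau_\infty$.

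If $\tau_\infty=0$, then $|f|+|f'|+|h|\lesssim\phi_0^2\|X\|_r$. This gives $\|X\|_r\lesssim r\phi_0^2\|X\|_r$, so $X$, $\delta\sigma$ and $z$ vanish for large $r$. But $(f,f',\delta\sigma,z)$ obeys a linear system of ordinary differential equations on $r>0$, which would force $X=0$. Therefore $\tau_\infty\neq0$.

**A test potential.** Choose a nonzero $\psi\ge0$ in $C_c^\infty(1,2)$. For small $t>0$, take $\widehat V'(s)=\psi(s/t)$ on the range of $\phi_0^2$, and cut $\widehat V$ off beyond that range.

On that range $\widehat V=O(t)$. Since $\delta\sigma$ decays exponentially, the second term of Eq. (22) is $O(t)$. In the first term, the center does not contribute because $\phi_0(0)\neq0$. Each node contributes $O(t)$, since $\phi_0=O(\sqrt t)$ on an interval of length $O(\sqrt t)$.

Let $r_t$ be the outermost radius at which $\phi_0^2=t$. The tail contributes
$$\frac{\tau_\infty}{k}\,r_t^2\,t\int\psi\,ds\;[1+o(1)] .$$
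Since $r_t\to\infty$ as $t\to0$, this term dominates the others, contradicting Eq. (22). ∎

### F. Consequences for the numerical spectra

On a regular branch, no eigenvalue can pass through zero before the first critical point, and one does vanish there. Between the first and second mass extrema, the lowest real eigenvalue is negative. This is the coincidence reported in Ref. [14], now for every $n$ and every potential. The direction of the crossing seen there corresponds to $\mathcal I>0$ in Eq. (17), but the instability beyond the maximum does not depend on this sign.

The same rule holds at all later extrema. Where the fundamental mode does not vanish at an extremum, as in Ref. [6], another mode must vanish if the star is regular.

Before the first critical point, Eq. (16) reads
$$\tfrac12k_r+k_c+k_-=n .$$
A positive lowest real eigenvalue gives $k_r=0$. It still leaves $n$ modes that are overstable or have nonpositive energy, so it cannot by itself establish stability. The $n$ complex quadruples found in the Newtonian computations [11,12] exhaust this count. If self-interaction removes all growing radial modes, as the evolutions of Ref. [13] suggest, then necessarily $k_-=n$.

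## V. CONCLUSIONS

For boson stars with any number of nodes, radial zero modes on a regular branch occur exactly at the critical points of the mass. The frequency–charge curve fixes the total number of unstable and negative-energy modes through Eq. (16), and it forces a purely growing mode wherever the mass decreases along the branch. Dilute excited stars have no purely growing radial mode, so any exponential radial instability they have is oscillatory.

Several questions remain open. Regularity is proved near the dilute limit for all potentials and everywhere for generic ones, but not along an entire branch at a prescribed quartic coupling. By Lemma 3, a nonregular star is the only way in which a zero mode could occur away from a critical point. We do not prove that every branch reaches a critical point. Outside the dilute regime, we also do not exclude that a complex pair turns into two purely growing modes without passing through $\chi^2=0$. Finally, the count does not determine how the $n$ additional modes divide between $k_c$ and $k_-$, and we have not derived the empirical threshold scaling of Ref. [14].
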